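# Universal randomization of eigenspaces from the scalar Khintchine inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imekraz proved that almost sure convergence in $L^p$ of a series randomized by independent invariant matrices is decided by a deterministic square function. We give a short proof, under weaker hypotheses, by applying the ordinary Khintchine inequality to the signs of the rows. We also replace the proofs of his duality and interpolation theorems by a direct computation of the norm.

## 1. The theorem and its background

Let $(X,\mu)$ be a $\sigma$-finite measure space, let $1\le p<\infty$, and put $q=\max(2,p)$. Functions on $X$ are complex valued. We write $|\cdot|$ for Euclidean length, $\|\cdot\|_{L^p}$ for the norm of $L^p(X)$, and $\|Y\|_r=(\mathbb E|Y|^r)^{1/r}$ for the moments of a random scalar or vector.

Let $\mathbb K=\mathbb R$ or $\mathbb C$. A random square matrix $M$ over $\mathbb K$ is *invariant* if $UM$ has the same law as $M$ for every fixed orthogonal (respectively, unitary) matrix $U$. Let $(M_n)_{n\ge0}$ be independent invariant matrices of sizes $d_n\times d_n$. Our only assumption is that, for some constants $c,C>0$,
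$$
c|a|\le \|M_na\|_1\le\|M_na\|_q\le C|a|
\qquad(n\ge0,\ a\in\mathbb K^{d_n}). \tag{H}
$$

**Theorem 1.** *Assume (H). Let $b_n$ be $d_n\times d_n$ matrices with entries in $L^p(X)$, and set*
$$
S_N=\sum_{n\le N}\sqrt{d_n}\,\operatorname{tr}(M_nb_n),
\qquad
s_N(x)=\Big(\sum_{n\le N}\|b_n(x)\|_{HS}^2\Big)^{1/2}.
$$
*The following are equivalent:*

1. *$s_\infty\in L^p(X)$;*
2. *$S_N$ converges in $L^q(\Omega;L^p(X))$;*
3. *$S_N$ converges almost surely in $L^p(X)$;*
4. *$S_N$ is bounded in probability: $\sup_N\mathbb P(\|S_N\|_{L^p}>t)\to0$ as $t\to\infty$.*

### Imekraz's theorem is a special case

Imekraz [5, Théorèmes 1.3 and 7.11] assumes
$$
\sup_n\mathbb E\|M_n\|_{op}^q<\infty,
\qquad
\inf_n\sigma(\mathbb E R_n)>0, \tag{I}
$$
where $R_n=(M_n^*M_n)^{1/2}$ and $\sigma$ denotes the least singular value. This implies (H), because $|M_na|\le\|M_n\|_{op}|a|$ and
$$
\mathbb E|M_na|=\mathbb E|R_na|\ge|(\mathbb ER_n)a|\ge\sigma(\mathbb ER_n)|a|.
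$$

His main theorem concerns subspaces $E_n\subset L^2\cap L^p$ with orthonormal bases $(\phi_{n,i})_{i\le d_n}$, spectral functions $e(n,x)=\sum_i|\phi_{n,i}(x)|^2$, and vectors $u_n\in E_n$. To obtain it, take $(b_n)_{ji}=d_n^{-1/2}\langle u_n,\phi_{n,j}\rangle\phi_{n,i}$ in Theorem 1. Then
$$
S_N=\sum_{n\le N}\sum_{i,j}(M_n)_{ij}\langle u_n,\phi_{n,j}\rangle\phi_{n,i},
\qquad
s_\infty^2=\sum_n\|u_n\|_{L^2}^2\,\frac{e(n,\cdot)}{d_n}.
$$

### Previous work

The case $d_n=1$ belongs to the classical theory of Paley–Zygmund and Maurey–Pisier [9]. Figà-Talamanca and Rider [2] proved a Khintchine inequality for Haar matrices, and Marcus and Pisier [8] developed the theory with coefficients in a Banach space. Burq and Lebeau [1] studied randomization of spectral subspaces using concentration of measure.

The only proof of Imekraz's theorem that I know is his own. The later papers [3, 4] chiefly address $p=\infty$, and [4] refers to [5] for finite $p$. The proof in [5, §7] imports two theorems from [8]: the matrix Kahane–Khintchine inequalities in Banach spaces, and the matrix contraction principle. It combines them with integration over the orthogonal group and the Paley–Zygmund inequality.

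### What is new

- **The proof of Theorem 1 (§2).** It uses neither of the Marcus–Pisier theorems, nor the inequality of [2], nor Haar integration. Its tools are the scalar inequalities of Khintchine, Minkowski and Doob.
- **The hypothesis.** Condition (H) tests one vector at a time. It is strictly weaker than (I) and can be checked without operator norm estimates (§3).
- **Duality and interpolation (§4).** An explicit formula for the norm replaces the Lorentz space and $\mathcal R$-boundedness arguments of [5, §§10–15]. It also removes a restriction on the exponents.

The individual devices in §2 are classical. Invariance under diagonal sign matrices is used by Montgomery-Smith [10, Lemma 3.3] for a reflection principle. Computing spherical moments with a Gaussian vector is standard. Discarding an event of small probability goes back to Paley and Zygmund [13, Ch. V].

## 2. Proof of Theorem 1

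In this section, implicit constants depend only on $c,C,q$. Khintchine's inequality states that, for independent uniform signs $\varepsilon_k$ and finitely many complex numbers $z_k$,
$$
\Big\|\sum_k\varepsilon_kz_k\Big\|_r\simeq\Big(\sum_k|z_k|^2\Big)^{1/2}
\qquad(r=1,q).
$$

**Lemma.** *There are $\alpha,\beta>0$, depending only on $c,C,q$, with the following property. For finitely many complex $d_n\times d_n$ matrices $A_n$, put*
$$
T=\sum_n\sqrt{d_n}\operatorname{tr}(M_nA_n),\qquad s=\Big(\sum_n\|A_n\|_{HS}^2\Big)^{1/2}.
$$
*Then $\alpha s\le\|T\|_1\le\|T\|_q\le\beta s$.*

*Proof.* We first estimate one coordinate of $V=M_na$, where $a\in\mathbb K^{d_n}$. Let $g$ be an independent standard Gaussian vector in $\mathbb K^{d_n}$, normalized by $\mathbb E|g_1|^2=1$.

Both $V$ and $g$ are rotation invariant. Conditioning on $g$ shows that $\langle V,g\rangle$ has the law of $|g|V_i$. Conditioning on $V$ shows that it has the law of $|V|g_1$. Hence
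$$
\|g\|_r\,\|V_i\|_r=\|V\|_r\,\|g_1\|_r\qquad(r=1,q).
$$
Since $\|g\|_1\le\|g\|_2=\sqrt{d_n}\le\|g\|_q$, hypothesis (H) gives
$$
|a|\lesssim\sqrt{d_n}\,\|(M_na)_i\|_1\le\sqrt{d_n}\,\|(M_na)_i\|_q\lesssim|a|. \tag{1}
$$
If $\mathbb K=\mathbb R$, this extends to complex $a$, because the real and imaginary parts of $M_na$ are $M_n\operatorname{Re}a$ and $M_n\operatorname{Im}a$.

Now let $a_{n,i}$ be the $i$-th column of $A_n$. Then
$$
T=\sum_{n,i}\xi_{n,i},\qquad \xi_{n,i}=\sqrt{d_n}\,(M_na_{n,i})_i .
$$
Changing the sign of row $i$ of $M_n$ changes the sign of $\xi_{n,i}$ and leaves the other terms alone. By invariance and independence, it also preserves the joint law of the matrices. Thus $T$ has the law of $\sum\varepsilon_{n,i}\xi_{n,i}$, where the signs are independent of the matrices.

Khintchine's inequality, applied conditionally on the matrices, gives $\|T\|_r\simeq\|Q\|_r$ for $r=1,q$, where $Q=(\sum|\xi_{n,i}|^2)^{1/2}$. Since $1\le2\le q$, Minkowski's inequality gives
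$$
\Big(\sum\|\xi_{n,i}\|_1^2\Big)^{1/2}\le\|Q\|_1\le\|Q\|_q\le\Big(\sum\|\xi_{n,i}\|_q^2\Big)^{1/2}. \tag{2}
$$
By (1), both ends are comparable to $(\sum|a_{n,i}|^2)^{1/2}=s$. ∎

*Proof of Theorem 1.* We apply the lemma at each point $x$, with $A_n=b_n(x)$.

**1 ⇒ 2.** Let $N>L$. Since $q\ge p$, Minkowski's integral inequality and the lemma give
$$
\|S_N-S_L\|_{L^q(\Omega;L^p)}
\le\big\|\,x\mapsto\|S_N(x)-S_L(x)\|_q\,\big\|_{L^p}
\le\beta\,\big\|(s_\infty^2-s_L^2)^{1/2}\big\|_{L^p}.
$$
The right side tends to $0$ as $L\to\infty$, by dominated convergence.

**2 ⇒ 3.** The summands are independent and centered, so $(\|S_N-S_L\|_{L^p})_{N\ge L}$ is a nonnegative submartingale. By Doob's maximal inequality, for each $\delta>0$,
$$
\mathbb P\Big(\sup_{N\ge L}\|S_N-S_L\|_{L^p}>\delta\Big)
\le\frac1\delta\sup_{N\ge L}\mathbb E\|S_N-S_L\|_{L^p}\xrightarrow[L\to\infty]{}0.
$$
Hence $(S_N)$ is almost surely Cauchy.

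**3 ⇒ 4.** The variable $\sup_N\|S_N\|_{L^p}$ is almost surely finite.

**4 ⇒ 1.** Choose $t$ so that every event $\Omega_N=\{\|S_N\|_{L^p}\le t\}$ satisfies $\mathbb P(\Omega_N^c)^{1/2}\le\alpha/(2\beta)$. By Cauchy–Schwarz and the lemma,
$$
\mathbb E\big[\mathbf 1_{\Omega_N}|S_N(x)|\big]
\ge\|S_N(x)\|_1-\mathbb P(\Omega_N^c)^{1/2}\|S_N(x)\|_2
\ge\tfrac\alpha2\,s_N(x).
$$
Taking $L^p(X)$ norms and using Minkowski's inequality, we get
$$
\tfrac\alpha2\|s_N\|_{L^p}\le\mathbb E\big[\mathbf 1_{\Omega_N}\|S_N\|_{L^p}\big]\le t.
$$
Monotone convergence gives $s_\infty\in L^p$. ∎

This completes the proof of the main theorem. The remaining sections treat the accompanying results of [5].

## 3. Three complements

**(H) is strictly weaker than (I).** Take $M_n=\theta_ng_n^{\mathsf T}$, where $\theta_n$ is uniform on the unit sphere of $\mathbb R^{d_n}$ and $g_n$ is an independent standard Gaussian vector. Then $|M_na|=|\langle g_n,a\rangle|$, so (H) holds. However,
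$$
\|M_n\|_{op}=|g_n|,\qquad \mathbb ER_n=d_n^{-1}\,\mathbb E|g_n|\,\mathrm{Id}.
$$
Both conditions in (I) therefore fail if $d_n\to\infty$.

**Independent entries.** Take $M_n=d_n^{-1/2}U_n[X_{n,i,j}]$, where the $X_{n,i,j}$ are i.i.d., real, centered and not almost surely zero. The $U_n$ are Haar orthogonal matrices, independent of each other and of the entries.

Suppose the entries lie in $L^q$. Symmetrization, Khintchine's inequality and the Minkowski inequalities (2) give $\|\sum_jX_{n,i,j}a_j\|_r\simeq|a|$ for $r=1,q$. Applying (2) again, to the rows, gives (H). So $\max(2,p)$ moments suffice. The verification of (I) in [5, Proposition 1.4] needs $\max(4,p)$ moments and a refinement of Latała's operator norm estimate.

**Banach lattices.** As in [5, Appendix D], one may replace $L^p$ by a $q$-concave Banach lattice $\mathcal B$, where $2\le q<\infty$. Condition 1 then reads $\sup_N\|s_N\|_{\mathcal B}<\infty$.

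Indeed, our pointwise inequalities compare continuous, positively homogeneous functions of finitely many entries. They therefore hold in $\mathcal B$ by the lattice functional calculus [7, Theorem 1.d.1]. The two uses of Minkowski's integral inequality become
$$
\big\|\mathbb E|Y|\big\|_{\mathcal B}\le\mathbb E\|Y\|_{\mathcal B},
\qquad
(\mathbb E\|Y\|_{\mathcal B}^q)^{1/q}\lesssim\big\|(\mathbb E|Y|^q)^{1/q}\big\|_{\mathcal B},
$$
for $Y$ with values in a finite-dimensional subspace. For simple $Y$ these are the triangle inequality and the definition of $q$-concavity. The general case follows by approximation.

It remains to replace dominated convergence. If $t_1,\dots,t_J$ are the square functions of disjoint finite intervals of indices, then
$$
\sum_j\|t_j\|_{\mathcal B}^q\lesssim\Big\|\Big(\sum_jt_j^q\Big)^{1/q}\Big\|_{\mathcal B}^q\le\sup_N\|s_N\|_{\mathcal B}^q.
$$
The bound is independent of $J$, which forces $\|(s_N^2-s_L^2)^{1/2}\|_{\mathcal B}\to0$ as $N>L\to\infty$.

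## 4. Duality and interpolation

Put $f_n=(e(n,\cdot)/d_n)^{1/2}$, so that $\|f_n\|_{L^2}=1$. Imekraz's space $\mathbf{PL}^p$ consists of the sequences $u\in\prod_nE_n$ for which
$$
\|u\|_{\mathbf{PL}^p}=\Big\|\Big(\sum_n\|u_n\|_{L^2}^2f_n^2\Big)^{1/2}\Big\|_{L^p}<\infty.
$$
By Theorem 1, these are exactly the sequences whose randomization converges almost surely in $L^p$.

Let $1\le p_1<p_2<\infty$ and $E_n\subset L^{p_1}\cap L^{p_2}$. We make the two assumptions of [5, Théorème 2.1]. The first is
$$
F_j:=\sup_n\frac{f_n}{\|f_n\|_{L^{p_j}}}\in L^{p_j,\infty}(X)\qquad(j=1,2), \tag{A}
$$
that is, $\mu(F_j>t)\lesssim t^{-p_j}$. The second is that, for some $0<\theta<1$,
$$
\|f_n\|_{L^{p_1}}^{1-\theta}\|f_n\|_{L^{p_2}}^{\theta}\lesssim\|f_n\|_{L^r},
\qquad \frac1r=\frac{1-\theta}{p_1}+\frac\theta{p_2}. \tag{B}
$$
Implicit constants in this section are independent of $u$ and of the indices $n,k,l$.

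Fix $\lambda>1$. Choose numbers $h_n>0$ and a partition $(I_k)_{k\in\mathbb Z}$ of the indices, with empty parts allowed, such that
$$
\|f_n\|_{L^{p_j}}\simeq h_n\lambda^{k/p_j}\qquad(n\in I_k,\ j=1,2). \tag{3}
$$
This is always possible. Solve the two equations $\|f_n\|_{L^{p_j}}=h_nm_n^{1/p_j}$ for $h_n$ and $m_n$, and put $n\in I_k$ when $\lambda^k\le m_n<\lambda^{k+1}$.

**Theorem 2.** *Assume (A) and (B). For every $p\in(p_1,p_2)$,*
$$
\|u\|_{\mathbf{PL}^p}^p\simeq\sum_{k\in\mathbb Z}\lambda^kB_k^p,
\qquad B_k=\Big(\sum_{n\in I_k}h_n^2\|u_n\|_{L^2}^2\Big)^{1/2}. \tag{4}
$$
*Consequently:*

- *If $a,b\in(p_1,p_2)$, $0<\vartheta<1$ and $1/p=(1-\vartheta)/a+\vartheta/b$, then, with equivalent norms,*
$$[\mathbf{PL}^a,\mathbf{PL}^b]_\vartheta=(\mathbf{PL}^a,\mathbf{PL}^b)_{\vartheta,p}=\mathbf{PL}^p.$$
- *If $1/p_1+1/p_2=1$, the pairing $\sum_n\langle u_n,w_n\rangle$ identifies the dual of $\mathbf{PL}^p$ with $\mathbf{PL}^{p'}$, where $p'=p/(p-1)$.*

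The two consequences are [5, Théorèmes 2.1 and 2.2]. There, interpolation requires the extra assumption $1/p_1+1/p_2\le1$, which Imekraz suggested might be unnecessary.

*Proof.* To prove (4), we may assume by monotone convergence that $u$ is finitely supported. Put
$$
v_n=f_n/h_n,\qquad a_n=h_n\|u_n\|_{L^2},\qquad G=\Big(\sum_n a_n^2v_n^2\Big)^{1/2},
$$
so that $\|u\|_{\mathbf{PL}^p}=\|G\|_{L^p}$.

Let $W=\max(F_1^{p_1},F_2^{p_2})$ and $D_l=\{\lambda^{-l-1}<W\le\lambda^{-l}\}$. These sets are disjoint, and (A) gives $\mu(D_l)\lesssim\lambda^l$. Outside their union, all the $v_n$ vanish almost everywhere.

For $n\in I_k$, (3) gives $v_n\lesssim\min_j\lambda^{(k-l)/p_j}$ on $D_l$. Hence, for every $p\in(p_1,p_2)$,
$$
v_n\lesssim\lambda^{(k-l)/p-\eta_p|k-l|}\quad\text{on }D_l,
\qquad \eta_p=\min\Big(\frac1{p_1}-\frac1p,\ \frac1p-\frac1{p_2}\Big)>0. \tag{5}
$$

*Upper bound.* By (5) and the bound on $\mu(D_l)$,
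$$
\|G\|_{L^p(D_l)}\lesssim\sum_k\lambda^{-\eta_p|k-l|}\,\lambda^{k/p}B_k.
$$
Convolution with a summable sequence is bounded on $\ell^p(\mathbb Z)$. Therefore $\|G\|_{L^p}^p\lesssim\sum_k\lambda^kB_k^p$.

*Lower bound.* Let $X_k=\bigcup_{|l-k|\le L}D_l$ and $n\in I_k$. By (B) and (3), $\int_Xv_n^r\gtrsim\lambda^k$. By (5) at the exponent $r$,
$$
\int_{X\setminus X_k}v_n^r\lesssim\lambda^{k-r\eta_rL},
$$
with a constant independent of $L$. Fix $L$ large enough that $\int_{X_k}v_n^r\gtrsim\lambda^k$ for all $k$ and all $n\in I_k$.

On $X_k$ we have $v_n\lesssim1$, so also $\int_{X_k}v_n\gtrsim\lambda^k$. Since $\mu(X_k)\lesssim\lambda^k$, the inequalities of Minkowski and Hölder give
$$
\lambda^kB_k\lesssim\Big(\sum_{n\in I_k}a_n^2\Big(\int_{X_k}v_n\Big)^2\Big)^{1/2}
\le\int_{X_k}G\lesssim\lambda^{k(1-1/p)}\|G\|_{L^p(X_k)}.
$$
Thus $\lambda^kB_k^p\lesssim\int_{X_k}G^p$. Each point lies in at most $2L+1$ of the sets $X_k$, so summing over $k$ proves (4).

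*Interpolation.* Form the Hilbert direct sums $H_k=\bigoplus_{n\in I_k}E_n$ and $H=\bigoplus_kH_k$. Give $\mathbb Z$ the measure $\nu(\{k\})=\lambda^k$. By (4), the map $u\mapsto((h_nu_n)_{n\in I_k})_k$ identifies $\mathbf{PL}^p$ with
$$
\{\Phi\in L^p(\nu;H):\Phi(k)\in H_k\text{ for every }k\}.
$$
This subspace is the range of a contractive projection. Neither the identification nor the projection depends on $p$. The stated interpolation identities hold for the spaces $L^p(\nu;H)$, and they pass to the ranges of a common bounded projection [12, §§1.18.4 and 1.17.1].

*Duality.* Here $2\in(p_1,p_2)$. Applying (4) with $p=2$ to a single term gives $h_n\simeq\lambda^{-k/2}$ for $n\in I_k$. So, up to equivalence of norms, $\mathbf{PL}^p$ is the $\ell^p$-sum of the spaces $H_k$ with norms multiplied by $\lambda^{k(1/p-1/2)}$. The multipliers for $p$ and $p'$ are reciprocal. The assertion is therefore the usual duality between $\ell^p$-sums and $\ell^{p'}$-sums of Hilbert spaces. ∎

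**Example: zonal harmonics.** Let $Z_n$, $n\ge1$, be the $L^2$-normalized zonal harmonics on $\mathbb S^d$, where $d\ge2$, and put $\rho=(1-x_1^2)^{1/2}$. The classical Jacobi estimates [11, §7.32 and p. 391] state that
$$
|Z_n|\lesssim\min(n,1/\rho)^{\frac{d-1}2},
\qquad
\|Z_n\|_{L^p}\simeq n^{\frac{d-1}2-\frac dp}\quad\Big(p>\frac{2d}{d-1}\Big).
$$
In this range $|Z_n|/\|Z_n\|_{L^p}\lesssim\rho^{-d/p}\in L^{p,\infty}$. So (A) and (B) hold whenever $2d/(d-1)<p_1<p_2<\infty$.

Take $\lambda=2^d$, $h_n=n^{(d-1)/2}$ and $I_{-j}=\{n:2^j\le n<2^{j+1}\}$ for $j\ge0$. For $2d/(d-1)<p<\infty$, Theorems 1 and 2 show that $\sum\varepsilon_nc_nZ_n$ converges almost surely in $L^p$ if and only if
$$
\sum_{j\ge0}2^{-jd}\Big(\sum_{2^j\le n<2^{j+1}}n^{d-1}|c_n|^2\Big)^{p/2}<\infty.
$$
This is the dyadic form of [5, Proposition 5.4].
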